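\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Bier}{Bier}
\DeclareMathOperator{\cub}{cub}
\newcommand{\h}{\widetilde H}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Stanley-Reisner ideals with Cohen-Macaulay square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the characterizations of Stanley-Reisner ideals with Cohen-Macaulay square suggested by Rinaldo, Terai and Yoshida. We give the correct one, independent of the field, for ideals of height $c$ containing $c-1$ coprime quadrics. Moreover, an ideal generated in degree at most $3$ is Gorenstein over every field as soon as its square satisfies $(S_2)$.
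\end{abstract}
\maketitle

\section*{Introduction}

Let $\Delta$ be a simplicial complex and let $I_\Delta$ be its Stanley-Reisner ideal in a polynomial ring $R$ over a field $k$. A power $I_\Delta^m$ is called {\it Cohen-Macaulay} if $R/I_\Delta^m$ is a Cohen-Macaulay ring. For $m\geq 3$ this happens only for complete intersections (see \cite{TT}).

The case $m=2$ is much richer, and describing it is an open problem (see \cite{HT,MT2,RTY}, and \cite{HM} for recent related work). The answer is known when $\dim\Delta\leq 2$ (see \cite{MT1,TrT}) and for edge ideals. Hoang, Minh and Trung \cite{HMT} proved that the planar Gorenstein graphs of girth $4$ have Cohen-Macaulay square. Hoang and Trung \cite{HT} then showed that $I(G)^2$ is Cohen-Macaulay if and only if $G$ is triangle-free and Gorenstein. For an arbitrary complex, Rinaldo, Terai and Yoshida \cite{RTY} found three conditions which hold whenever $I_\Delta^2$ is Cohen-Macaulay over every field:
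\begin{enumerate}
\item[(G)] $\Delta$ is Gorenstein;
\item[(D)] the graph of every link of dimension at least $1$ has diameter at most $2$;
\item[(T)] for any nonfaces $F_1,F_2,F_3$ there are nonfaces $G_1,G_2$ such that $G_1\cup G_2\subseteq F_1\cup F_2\cup F_3$ and $G_1\cap G_2\subseteq F_1\cap F_2\cap F_3$.
\end{enumerate}
In their introduction they ask four questions. Is $I_\Delta^2$ Cohen-Macaulay under all three conditions, under (G) and (T), or under (D) and (T)? Is the symbolic square $I_\Delta^{(2)}$ Cohen-Macaulay under (G) and (D)? By \cite{HT}, the conditions (G) and (T) are enough for edge ideals.

We answer all four questions in the negative. In fact, no Serre condition can replace (D). There are spheres satisfying (T) for which $R/I_\Delta^2$ satisfies any prescribed $(S_t)$ and has any prescribed Cohen-Macaulay defect (see Theorem \ref{T2}).

These examples come from a classification. Suppose that $I_\Delta$ has height $c$ and contains $c-1$ pairwise coprime quadratic monomials. The ideal of the pentagon, the simplest example which is not a complete intersection, is of this kind. We prove that $I_\Delta^2$ is Cohen-Macaulay exactly when $\Delta$ is, up to cones, a Bier sphere satisfying (T) whose pivotal sets are lopsided in the sense of Lawrence \cite{L} (see Theorem \ref{T1}). So the missing condition is again combinatorial, and the field plays no role. As a consequence, every bipartite graph gives rise to an ideal with Cohen-Macaulay square (see Corollary \ref{C1}).

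We finally consider the relation between the three conditions. For ideals generated in degree at most $3$, we prove that (D) and (T) imply (G) over every field (see Theorem \ref{T3} and Corollary \ref{C3}). This extends the description of triangle-free Gorenstein graphs in \cite{HT} to cubic generators.

We do not reach a characterization for all complexes. In particular, we do not know whether the Cohen-Macaulayness of $I_\Delta^2$ can depend on $k$ in general, nor whether the degree bound in Theorem \ref{T3} is needed.

There are three sections. Section 1 collects the facts we need on symbolic squares and their local cohomology. Section 2 contains the classification and the counterexamples. Section 3 deals with ideals generated in degree at most $3$.

\section{Preliminaries}

Let $R=k[X]$ with maximal homogeneous ideal $\m$. We identify subsets of $X$ with squarefree monomials, and we write $F+v$ and $F-v$ for $F\cup\{v\}$ and $F\setminus\{v\}$. A complex $\Delta$ on $X$ is a family of subsets closed under taking subsets. An element of $X$ need not be a vertex, so $I=I_\Delta$ may contain variables. We put $d=\dim R/I=\dim\Delta+1$. A {\it ridge} of a pure complex is a face with $d-1$ elements. We write $\Delta|_W$ for the restriction of $\Delta$ to $W$, and $\Delta\setminus v$ for $\Delta|_{X-v}$.

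Homology is taken over $k$. A complex is {\it acyclic} if all its reduced homology vanishes; thus $\{\emptyset\}$ is not acyclic. We often use the nerve theorem: a union of subcomplexes whose nonempty intersections are acyclic has the homology of its nerve. A {\it homology sphere} is a complex in which every link, including $\Delta$ itself, has the homology of a sphere of its own dimension. A complex which is not a cone is Gorenstein if and only if it is a homology sphere (see \cite[Theorem II.5.1]{S}). Deleting a vertex from a homology sphere leaves an acyclic complex (see e.g. \cite[Lemma 1.4]{HT}).

A monomial lies in $I^{(2)}$ if and only if, for every facet $F$, it has degree at least $2$ in the variables outside $F$. The next lemma is from \cite[Section 4]{RTY}; the same condition is studied for clutters in \cite{ACL}. We include the short proof since we allow $I$ to contain variables.

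\begin{lem}\label{LT} $I^2=I^{(2)}$ if and only if $\Delta$ satisfies {\rm (T)}.
\end{lem}
\begin{proof} Let $F_1,F_2,F_3$ be nonfaces with union $W$ and intersection $C$. Every facet misses two elements of $W$ or one element of $C$. Hence the monomial $W\cdot C$ lies in $I^{(2)}$. If it lies in $I^2$, we obtain $G_1$ and $G_2$.

Conversely, assume (T). Every minimal generator of $I^{(2)}$ has the form $W\cdot C$ with $C\subseteq W$. Choose nonfaces $G_1,G_2\subseteq W$ with $G_1\cap G_2$ minimal. If some $t\in G_1\cap G_2$ is not in $C$, then $W-t$ is a nonface, and (T) applied to $G_1,G_2,W-t$ contradicts the minimality. Hence $G_1\cdot G_2$ divides $W\cdot C$.
\end{proof}

Condition (T) passes to links. It suffices to check it on any family of nonfaces containing the minimal ones. It is trivial if two of the $F_i$ are equal or disjoint.

For disjoint subsets $G,V$ of $X$, let $\Gamma(G,V)$ be the complex generated by the sets $F\setminus G$, where $F$ runs over the facets of $\Delta$ with $G\subseteq F$ and $|V\setminus F|\leq 1$. For $\mathbf a\in\mathbb Z^X$, put $G_{\mathbf a}=\{v\mid a_v<0\}$ and $V_{\mathbf a}=\{v\mid a_v=1\}$. We use Takayama's formula \cite{Ta} in the form given by Minh and Trung \cite{MT1,MT2}. It says that $H^q_\m(R/I^{(2)})_{\mathbf a}=0$ if some $a_v\geq 2$, and that otherwise
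\begin{equation}\label{EQ1}
\dim_k H^q_\m(R/I^{(2)})_{\mathbf a}=\dim_k\h_{q-|G_{\mathbf a}|-1}(\Gamma(G_{\mathbf a},V_{\mathbf a})).
\end{equation}
If $\Delta$ is pure, then $R/I^{(2)}$ satisfies $(S_t)$ if and only if the dual of $H^q_\m(R/I^{(2)})$ has dimension at most $q-t$ for all $q<d$ (see \cite[Lemma 3.2.1]{Sc}). By \eqref{EQ1}, this means that
\begin{equation}\label{EQ2}
q-|G_{\mathbf a}|\geq t\quad\text{whenever } q<d \text{ and } H^q_\m(R/I^{(2)})_{\mathbf a}\neq 0.
\end{equation}

The following lemma is essentially contained in \cite[Sections 2 and 3]{RTY}.

\begin{lem}\label{LP} {\rm (1)} If $R/I^2$ satisfies $(S_2)$, then $\Delta$ satisfies {\rm (D)} and {\rm (T)}.

{\rm (2)} Assume that $\Delta$ satisfies {\rm (D)} and {\rm (T)} and is not a cone. Then $\Delta$ is pure and strongly connected, and every ridge lies in exactly two facets.
\end{lem}
\begin{proof} (1) The ring $R/I^2$ is equidimensional and has no embedded primes. So $\Delta$ is pure and $I^2=I^{(2)}$. If two vertices $v,w$ of $\lk G$ are at distance more than $2$, then $\Gamma(G,\{v,w\})$ is disconnected. When $\dim\lk G\geq 1$, this contradicts \eqref{EQ1} and \eqref{EQ2}.

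(2) All links of positive dimension are connected, so $\Delta$ is pure and strongly connected. If a ridge $F$ lay in three facets $F+v_1,F+v_2,F+v_3$, then (T) would fail for the three nonfaces $F+v_i+v_j$.

Suppose that $T$ is the only facet containing the ridge $T-v$, and let $T'=T-t+t'$ be an adjacent facet. Then $t\neq v$. The link of $T-v-t$ is a path which starts with $t,v,t'$. By (D) it ends at $t'$. So $T'$ is the only facet containing $T'-v$. By strong connectivity $v$ lies in every facet, a contradiction.
\end{proof}

For $|V|\geq 2$, let $\mathcal P(G,V)$ be the family of sets $\tau\subseteq X\setminus(G\cup V)$ such that $V$ is a minimal nonface of $\lk(G\cup\tau)$. It is the difference of two nested complexes. We denote their relative homology by $H_*(\mathcal P(G,V))$, with $\tau$ in degree $|\tau|-1$.

\begin{lem}\label{LG} If $|V|\geq 2$, then $\h_j(\Gamma(G,V))\cong H_{j-|V|+1}(\mathcal P(G,V))$ for all $j$.
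\end{lem}
\begin{proof} Write the faces of $\Gamma(G,V)$ as $\tau\cup\rho$ with $\rho\subseteq V$ and $\tau\cap V=\emptyset$, and filter the chain complex by $|\tau|$. Fix $\tau$. If $G\cup\tau\cup V\in\Delta$, then all $\rho\subseteq V$ occur. Otherwise the sets $\rho$ which occur form the union of the simplices $V-v$ with $G\cup\tau\cup(V-v)\in\Delta$. This union is void or a cone, unless $\tau\in\mathcal P(G,V)$, when it is the boundary of $V$. So the first page of the spectral sequence has a single row. This row is the chain complex of $\mathcal P(G,V)$, shifted by $|V|-1$.
\end{proof}

\section{Cohen-Macaulayness versus Serre's conditions}

In this section $E$ is a set of $n\geq 2$ elements and $X=\{x_e,y_e\mid e\in E\}$. We study the ideals of height $n+1$ which contain all $x_ey_e$. So $d=n-1$.

We regard the subsets of $E$ as the vertices of a cube. Its faces are the intervals $[A,D]=\{Z\mid A\subseteq Z\subseteq D\}$. For disjoint $A,B\subseteq E$, let $x_Ay_B$ be the set $\{x_e\mid e\in A\}\cup\{y_e\mid e\in B\}$. These sets form the boundary of a cross-polytope. The correspondence $x_Ay_B\leftrightarrow[A,E\setminus B]$ identifies its augmented chain complex with the cochain complex of the cube.

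For a family $P$ of subsets, let $\cub(P)$ be the union of the faces of the cube all of whose vertices lie in $P$. If $P$ is closed under subsets or under supersets, then $\cub(P\cap\Phi)$ is empty or contractible for every face $\Phi$.

Let $K$ be a complex on $E$ with $\emptyset\in K$ and $E\notin K$. Its Alexander dual is $K^\vee=\{B\mid E\setminus B\notin K\}$. The nonfaces of $K^\vee$ are the sets which meet every nonface of $K$. The {\it Bier sphere} of $K$ is
$$\Bier(K)=\{x_Ay_B\mid A\in K,\ B\in K^\vee,\ A\cap B=\emptyset\}.$$
It is a sphere of dimension $n-2$ (see \cite{BPSZ}). Its ideal is generated by the $x_ey_e$, the monomials $x_A$ with $A\notin K$, and the monomials $y_B$ with $B\notin K^\vee$. For $e\in E$, the {\it pivotal set} of $e$ is
$$P_e=\{Z\subseteq E-e\mid Z\in K,\ Z+e\notin K\}.$$
We view it inside the cube on $E-e$.

\begin{lem}\label{LB} $\Bier(K)$ satisfies {\rm (T)} if and only if both $K$ and $K^\vee$ do.
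\end{lem}
\begin{proof} Both $K$ and $K^\vee$ are restrictions of $\Bier(K)$, which gives one implication. For the other, take three distinct, pairwise intersecting generators from the list above. If they are all of the form $x_A$, or all of the form $y_B$, we are done. Otherwise one of them is $x_ey_e$ and, by symmetry, the others are $x_A$ and $x_{A'}$. Then all three contain $x_e$, and we take $G_1=x_ey_e$ and $G_2=x_A$.
\end{proof}

The main step is to compute the local cohomology of the symbolic square of a Bier sphere.

\begin{prop}\label{LC} Let $I=I_{\Bier(K)}$, let $i\geq 0$ and let $\mathbf a\in\mathbb Z^X$. Assume that all $a_v\leq 1$, that $V_{\mathbf a}=\{x_e,y_e\}$ for some $e$, and that $G_{\mathbf a}=x_{A_0}y_{B_0}$ with $A_0\cap B_0=\emptyset$. Put $\Phi=[A_0,(E-e)\setminus B_0]$. Then
$$\dim_k H^{d-1-i}_\m(R/I^{(2)})_{\mathbf a}=\dim_k\h_i(\cub(P_e\cap\Phi)).$$
For every other $\mathbf a$, this component is zero.
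\end{prop}
\begin{proof} We use \eqref{EQ1} with $G=G_{\mathbf a}$ and $V=V_{\mathbf a}$. We may assume that $G=x_{A_0}y_{B_0}$ with $A_0\cap B_0=\emptyset$, as otherwise $\Gamma(G,V)$ is void. If $|V|\leq 1$, then $\Gamma(G,V)$ is void or a link in a sphere, so it contributes only to $q=d$. If $|V|\geq 2$, then by Lemma \ref{LG} we may assume that $\mathcal P=\mathcal P(G,V)$ is nonempty. Then $V$ is contained in a generator of $I$. Up to symmetry there are two cases.

\textbf{Case 1:} $V=x_S$. A set $\tau=x_Ay_B$ lies in $\mathcal P$ if and only if $A_0,A,B_0,B,S$ are pairwise disjoint and $S$ is a minimal nonface of $\lk_K(A_0\cup A)$. Indeed, the condition $B_0\cup B\in K^\vee$ is then automatic, because the complement of $B_0\cup B$ contains the nonface $A_0\cup A\cup S$.

So, for a fixed admissible $A$, the set $B$ runs over all subsets of $E\setminus(A_0\cup A\cup B_0\cup S)$. These form an acyclic complex unless $E=A_0\cup A\cup B_0\cup S$. Filtering by $|A|$, we see that $\mathcal P$ has homology only in the degree $|\tau|-1$ with $|G|+|\tau|+|V|=n$. By Lemma \ref{LG} and \eqref{EQ1}, this contributes only to $q=n-1=d$.

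\textbf{Case 2:} $V=\{x_e,y_e\}$. The face $\Phi$ has dimension $p=n-1-|G|$. The sets $G\cup\tau$ with $\tau\in\mathcal P$ correspond to those faces $[A,D]$ of $\Phi$ which satisfy $A+e\in K$ and $D\notin K$. Here $|\tau|=p-\dim[A,D]$. The other faces of $\Phi$ form the subcomplex $Y_0\cup Y_1$, where
$$Y_0=\cub(\{Z\in\Phi\mid Z\in K\}),\qquad Y_1=\cub(\{Z\in\Phi\mid Z+e\notin K\}).$$
Therefore
$$H_{p-i-3}(\mathcal P)\cong H^{i+2}(\cub(\Phi),Y_0\cup Y_1)\cong\h^{i+1}(Y_0\cup Y_1).$$
Each of $Y_0,Y_1$ is empty or contractible, and $Y_0\cap Y_1=\cub(P_e\cap\Phi)$. Since $i\geq 0$, the last group is isomorphic to $\h^i(\cub(P_e\cap\Phi))$. By Lemma \ref{LG}, the first group is $\h_{p-i-2}(\Gamma(G,V))$. In \eqref{EQ1} it corresponds to $q=p+|G|-1-i=d-1-i$, as required.
\end{proof}

Every face $\Phi=[A,D]$ has the central symmetry $Z\mapsto A\cup(D\setminus Z)$. Following Lawrence \cite{L}, we call a family $P$ {\it lopsided} if, for each face $\Phi$, the set $P\cap\Phi$ is centrally symmetric only when it is empty or equal to $\Phi$. Many equivalent descriptions are known (see \cite{BCDK,L}). We need a homological one, and we give its proof for completeness.

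\begin{lem}\label{LL} A family $P$ is lopsided if and only if $\cub(P\cap\Phi)$ is empty or acyclic over $k$ for every face $\Phi$.
\end{lem}
\begin{proof} Suppose that $P\cap\Phi$ is centrally symmetric and different from $\emptyset$ and $\Phi$. The symmetry permutes the cells of $\cub(P\cap\Phi)$ and fixes none of them. So the Euler characteristic is even, and the complex is not acyclic.

Conversely, let $P$ be lopsided. We use induction on $\dim\Phi$, and we may assume that $\emptyset\neq P\cap\Phi\neq\Phi$. There is $Z\in P\cap\Phi$ whose opposite vertex in $\Phi$ is not in $P$. Then every cell of $\cub(P\cap\Phi)$ lies in a facet of $\Phi$ through $Z$. Any intersection $\Psi$ of such facets contains $Z$, so $\cub(P\cap\Psi)$ is acyclic by induction. The nerve theorem completes the proof.
\end{proof}

Next we show that only Bier spheres can occur.

\begin{lem}\label{LM} Let $I=I_\Delta$ have height $n+1$ and contain all $x_ey_e$. Assume that $\Delta$ is not a cone and that $I^2$ is Cohen-Macaulay. Then $\Delta$ is a Bier sphere, after interchanging $x_e$ and $y_e$ for some elements $e$.
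\end{lem}
\begin{proof} The facets of $\Delta$ correspond to edges of the cube. By Lemma \ref{LP}, each square of the cube contains either none or exactly two of these edges. So they form a cocycle modulo $2$, and hence a coboundary. Thus there is a family $K$ of subsets of $E$ such that the facets of $\Delta$ are the edges with exactly one end in $K$. The faces of $\Delta$ are the faces of the cube which meet both $K$ and its complement.

Fix $e\in E$. Call a facet $\{Z,Z+e\}$ {\it positive} if $Z\in K$, and {\it negative} if $Z+e\in K$. We claim that both kinds cannot occur.

Let $\Gamma=\Gamma(\emptyset,\{x_e,y_e\})$. It is generated by the facets which are not parallel to $e$. Take a face of $\Delta$ outside $\Gamma$. Membership in $K$ is constant on each of its two halves, those containing $e$ and not containing $e$. So its facets are all positive or all negative. Consequently the chain complex of $(\Delta,\Gamma)$ is a direct sum of a positive and a negative part.

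The coboundary of the characteristic function of $K$ is a top cycle of $\Delta$ with all coefficients $\pm1$. If both kinds occur, this cycle has a nonzero image in each part, so $\dim_k H_{d-1}(\Delta,\Gamma)\geq 2$. But $\dim_k\h_{d-1}(\Delta)\leq 1$ by Lemma \ref{LP}. Hence $\h_{d-2}(\Gamma)\neq 0$. By \eqref{EQ1} we get $H^{d-1}_\m(R/I^2)\neq 0$, a contradiction.

Interchanging $x_e$ and $y_e$ exchanges the two kinds for $e$ and does not affect the other directions. So we may assume that all facets are positive. Then $K$ is closed under taking subsets, and $\Delta=\Bier(K)$.
\end{proof}

We can now state the classification.

\begin{thm}\label{T1} Let $\Delta$ be a complex on $X$ which is not a cone. Assume that $I_\Delta$ has height $n+1$ and contains $x_ey_e$ for all $e\in E$. Then the following statements are equivalent:
\begin{enumerate}
\item $I_\Delta^2$ is Cohen-Macaulay over some field;
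\item $I_\Delta^2$ is Cohen-Macaulay over every field;
\item up to interchanging $x_e$ and $y_e$ for some elements $e$, we have $\Delta=\Bier(K)$, where $K$ and $K^\vee$ satisfy {\rm (T)} and all pivotal sets of $K$ are lopsided.
\end{enumerate}
\end{thm}
\begin{proof} By Lemma \ref{LM} we may assume that $\Delta=\Bier(K)$. The square is Cohen-Macaulay if and only if it equals $I_\Delta^{(2)}$ and the latter is Cohen-Macaulay. By Lemmas \ref{LT} and \ref{LB}, the first condition says that $K$ and $K^\vee$ satisfy (T). By Proposition \ref{LC} and Lemma \ref{LL}, the second says that every $P_e$ is lopsided. Neither depends on $k$.
\end{proof}

\begin{rem} The theorem applies to every squarefree monomial ideal $I\subseteq R$ of height $c$ with $c-1$ pairwise coprime quadratic generators. First discard the variables which occur in no minimal generator. Then give a new partner to each variable outside the chosen quadrics, and add the new variables to the ideal. The resulting ideal $I'\subseteq R'$ is as in the theorem, unless $I$ is generated by one variable. As an $R$-module, $R'/I'^2$ is the direct sum of $R/I^2$ and copies of $R/I$. By \eqref{EQ1}, the ring $R/I$ is Cohen-Macaulay whenever $R/I^2$ is. So $I'^2$ is Cohen-Macaulay if and only if $I^2$ is.
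\end{rem}

Rinaldo, Terai and Yoshida also asked whether there are many complexes with Cohen-Macaulay square. Theorem \ref{T1} gives one for every bipartite graph. The path with three vertices gives the pentagon.

\begin{cor}\label{C1} Let $\mathsf G$ be a graph on the vertex set $E$ with at least one edge, and let
$$I=(x_ey_e\mid e\in E)+(x_ex_f\mid ef\text{ an edge of }\mathsf G)+(y_C\mid C\text{ a vertex cover of }\mathsf G).$$
Then $I^2$ is Cohen-Macaulay if and only if $\mathsf G$ is bipartite.
\end{cor}
\begin{proof} Here $I=I_{\Bier(K)}$, where $K$ is the independence complex of $\mathsf G$. The monomial $y_E$ lies in the symbolic square of $I_{K^\vee}$. So, if $K^\vee$ satisfies (T), there are two disjoint vertex covers, and $\mathsf G$ is bipartite.

Conversely, let $\mathsf G$ have sides $L$ and $L'$. Then $K$ satisfies (T), as $\mathsf G$ has no triangle. Given three vertex covers with union $W$ and intersection $C$, the sets $(W\cap L)\cup(C\cap L')$ and $(C\cap L)\cup(W\cap L')$ are vertex covers. So $K^\vee$ satisfies (T).

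The set $P_e$ consists of the independent sets of $\mathsf G\setminus e$ which meet the neighborhood $N(e)$. Let $\Phi=[A,D]$. The complex $\cub(P_e\cap\Phi)$ is the union of the complexes $\cub(K\cap[A+v,D])$, where $v\in N(e)\cap D$ and $A+v\in K$. Since $N(e)$ is independent, all their intersections are nonempty, and hence contractible. So $P_e$ is lopsided by Lemma \ref{LL}.
\end{proof}

We now show that lopsidedness does not follow from the other conditions.

\begin{defn} Let $r\geq 2$ and $\ell\geq 1$. For $s=1,\ldots,\ell$, put $A_s=\{a_{s1},\ldots,a_{sr}\}$ and $B_s=\{b_{s1},\ldots,b_{sr}\}$. We call $A_s\cup B_s$ a {\it block} and $\{a_{sj},b_{sj}\}$ a {\it pair}. Let $E$ consist of the $\ell$ blocks and one more element $e$. We define $K_{r,\ell}$ to be the complex on $E$ whose minimal nonfaces are the pairs and the sets $A_s+e$ and $B_s+e$.
\end{defn}

\begin{lem}\label{LE} Both $K_{r,\ell}$ and its Alexander dual satisfy {\rm (T)}.
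\end{lem}
\begin{proof} Take three distinct, pairwise intersecting minimal nonfaces of $K_{r,\ell}$. If all contain $e$, then any two of them meet exactly in $e$. Otherwise they are $A_s+e$, $B_s+e$ and a pair. Then their union contains two disjoint pairs. So (T) holds.

A {\it transversal} is a subset of $E-e$ with exactly one element in each pair. Call it {\it mixed} if it meets every $A_s$ and every $B_s$. Since $r\geq 2$, every minimal nonface of the dual is a mixed transversal or has the form $T+e$ with $T$ a transversal. All such sets are nonfaces of the dual.

Take three of them, with underlying transversals $T_1,T_2,T_3$. Call a pair {\it free} if the $T_i$ do not all agree on it. Let $T$ be a transversal which agrees with the $T_i$ on the other pairs, and let $T^*$ be obtained by switching $T$ on every free pair. Then $T\cup T^*=\bigcup T_i$ and $T\cap T^*=\bigcap T_i$.

If all three nonfaces contain $e$, we take $T_1+e$ and $T_1^*+e$. If some contain $e$ but the first does not, we take $T_1$ and $T_1^*+e$. If none contains $e$, it suffices to find $T$ such that both $T$ and $T^*$ are mixed. In a block with at least two free pairs, let $T$ take the element of $A_s$ in one of them and the element of $B_s$ in another. In any other block, each of $T$ and $T^*$ coincides with one of the mixed transversals $T_i$.
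\end{proof}

\begin{thm}\label{T2} Let $r\geq 2$ and $\ell\geq 1$, and let $I$ be the ideal of the sphere $\Bier(K_{r,\ell})$. Then, over every field, $I^2=I^{(2)}$, the ring $R/I^2$ satisfies $(S_{2r-1})$, and
$$\depth R/I^2=\dim R/I^2-\ell.$$
\end{thm}
\begin{proof} Write $K=K_{r,\ell}$, so that $d=2r\ell$. The equality $I^2=I^{(2)}$ follows from Lemmas \ref{LT}, \ref{LB} and \ref{LE}. We apply Proposition \ref{LC}.

We first claim that the elements other than $e$ contribute nothing. By symmetry, consider $a=a_{sj}$ and put $b=b_{sj}$. Then $P_a=Q_1\cup Q_0$, where
$$Q_1=\{Z\in K\mid b\in Z\},\qquad Q_0=\{Z\in K\mid a,b\notin Z,\ (A_s-a)+e\subseteq Z\}.$$
Each $Q_i$ is the intersection of $K$ with a face of the cube. So $\cub(Q_i\cap\Phi)$ is empty or contractible for every face $\Phi$.

If $Z\in Q_0$, then $Z+b\in Q_1$. Indeed, $Z+b$ contains no pair, it misses $a$, and it misses every $b_{sj'}$ with $j'\neq j$. Hence, if $\Phi$ has edges in the direction $b$, then $\cub(P_a\cap\Phi)$ deformation retracts onto $\cub(Q_1\cap\Phi)$. Otherwise it equals one of the $\cub(Q_i\cap\Phi)$. This proves the claim.

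The set $P_e$ consists of the subsets of $E-e$ which contain no pair and contain some $A_s$ or $B_s$. Let $\Phi=[A,D]$, where we may assume that $A$ contains no pair. Let $N_s$ be the set of those $M\in\{A_s,B_s\}$ such that $M\subseteq D$ and $A\cup M$ contains no pair. Then $\cub(P_e\cap\Phi)$ is the union of the complexes $\cub(K\cap[A\cup M,D])$ with $M\in N_1\cup\cdots\cup N_\ell$. An intersection of these is empty if it involves both $A_s$ and $B_s$ for some $s$, and is contractible otherwise. So the nerve is the join of the discrete sets $N_1,\ldots,N_\ell$.

This join has reduced homology in a nonnegative degree exactly when no $N_s$ is a single point and the number $j$ of sets $N_s$ with two points is positive. It is then a sphere of dimension $j-1$. Moreover, $|N_s|=2$ if and only if the block $A_s\cup B_s$ lies in $D\setminus A$. Hence $\dim\Phi\geq 2rj$.

By Proposition \ref{LC}, every nonzero component $H^q_\m(R/I^2)_{\mathbf a}$ with $q<d$ therefore has $q=d-j$ and $|G_{\mathbf a}|=d-\dim\Phi\leq d-2rj$, for some $1\leq j\leq\ell$. Thus
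$$q-|G_{\mathbf a}|\geq(2r-1)j\geq 2r-1,$$
and $(S_{2r-1})$ holds by \eqref{EQ2}. The value $j=\ell$ is attained when $\Phi$ is the whole cube on $E-e$. So the depth is $d-\ell$.
\end{proof}

\begin{cor}\label{C2} The conditions {\rm (G)}, {\rm (D)} and {\rm (T)} together do not imply that $I_\Delta^2$ or $I_\Delta^{(2)}$ is Cohen-Macaulay. Hence the four questions of Rinaldo, Terai and Yoshida all have negative answers.
\end{cor}
\begin{proof} The complexes of Theorem \ref{T2} are spheres, so they satisfy (G). They satisfy (D) and (T) by Lemma \ref{LP}.
\end{proof}

The smallest of these examples has $r=2$ and $\ell=1$. It is the $3$-sphere on ten vertices with ideal
$$(x_1y_1,\ldots,x_5y_5,\ x_1x_2,\ x_3x_4,\ x_1x_3x_5,\ x_2x_4x_5,\ y_1y_4,\ y_2y_3,\ y_1y_3y_5,\ y_2y_4y_5).$$
Here $R/I^2$ has dimension $4$ and depth $3$. The failure can be seen directly: the stars of $x_5$ and $y_5$ meet in an annulus.

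\section{Gorenstein complexes with nonfaces of size at most $3$}

The last example is generated in degree at most $3$. In this section we show that, for such ideals, (D) and (T) still force the Gorenstein property. For a triangle-free graph, the proof in \cite{HT} rests on the fact that the neighborhood of a vertex is a face; this is also the idea behind the star clusters of \cite{Ba}. That fact fails in the presence of cubic generators. We replace it by a property of a suitable pair of vertices.

\begin{defn} Let $x$ and $u$ be distinct vertices of $\Delta$. We say that $(x,u)$ is an {\it exchange pair} if $H-x+u\in\Delta$ for every minimal nonface $H$ with $x\in H$ and $u\notin H$.
\end{defn}

\begin{lem}\label{LX} Assume that $\Delta$ satisfies {\rm (T)}, is not a simplex, and has no minimal nonface with more than three elements. Then $\Delta$ has an exchange pair.
\end{lem}
\begin{proof} We may assume that every element of $X$ is a vertex. Let $H_0$ be a nonface of least size, and take distinct $x,u\in H_0$. Suppose that $H$ is a minimal nonface with $x\in H$ and $u\notin H$ such that $H-x+u$ is a nonface. Applying (T) to $H_0$, $H$ and $H-x+u$, we get nonfaces $G_1,G_2\subseteq H_0\cup H$ with $G_1\cap G_2\subseteq(H_0\cap H)-x$.

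If $|H_0|=2$, then $G_1$ and $G_2$ are disjoint subsets of $H+u$. One of them avoids $u$, so it equals $H$. The other then lies in $\{u\}$, which is absurd. If $|H_0|=3$, then
$$6\leq|G_1|+|G_2|\leq|H_0|+|H|-1=5,$$
again a contradiction.
\end{proof}

The next lemma is the key point. Covering a complex by the deletions of the elements of a nonface, as in its proof, is a device familiar from the subadditivity problem for syzygies (compare \cite{HS}).

\begin{lem}\label{LK} Assume that $\Delta$ satisfies {\rm (T)}, and let $(x,u)$ be an exchange pair. Let $\tau$ be a face with $x,u\notin\tau$ and $\tau+u\notin\Delta$. Then $(\lk x)|_\tau$ is acyclic.
\end{lem}
\begin{proof} Let $\tau$ be a minimal counterexample and put $\Lambda=(\lk x)|_\tau$. Note that $\tau\neq\emptyset$. Let $g_1,\ldots,g_p$ be the minimal nonfaces of $\Lambda$, as a complex on $\tau$. Since $\Lambda$ is not a cone, their union is $\tau$. If $p=1$, then $\tau+x$ is a minimal nonface of $\Delta$, and so $\tau+u\in\Delta$. Hence $p\geq 2$. Put $C=g_1\cap\cdots\cap g_p$.

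We claim that the monomial $f=x\cdot u\cdot\tau\cdot C$ lies in $I^{(2)}$. Let $F$ be a facet. If $x\notin F$, then $F$ also misses an element of the nonface $\tau+u$. If $x\in F$, then $F$ misses an element of each $g_i$. So it misses two elements of $\tau$ or one element of $C$. This proves the claim.

By Lemma \ref{LT}, the monomial $f$ is divisible by a product of two nonfaces. Each of them contains $x$ or $u$, because $\tau$ is a face. Both variables occur only once in $f$. Hence there are an index $i$ and a set $\mu\subseteq\tau$ such that $\mu+u\notin\Delta$ and $g_i\cap\mu\subseteq C$.

Put $g=g_i\setminus C$, which is nonempty as $p\geq 2$. For every nonempty $\rho\subseteq g$, the set $\tau\setminus\rho$ contains $\mu$. So $\Lambda|_{\tau\setminus\rho}$ is acyclic by the minimality of $\tau$. By the nerve theorem,
$$\Lambda'=\bigcup_{t\in g}\Lambda|_{\tau-t}$$
is acyclic. The faces of $\Lambda$ outside $\Lambda'$ are the sets $g\cup C'\cup\nu$ with $C'\subsetneq C$ and $\nu\subseteq\tau\setminus g_i$. Here $\nu$ is arbitrary, and $\tau\setminus g_i\neq\emptyset$. So the chain complex of $(\Lambda,\Lambda')$ is exact. Thus $\Lambda$ is acyclic, a contradiction.
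\end{proof}

\begin{prop}\label{PA} Assume that $\Delta$ satisfies {\rm (T)}, and let $(x,u)$ be an exchange pair. If $(\lk\tau)\setminus u$ is acyclic for every nonempty $\tau\in\lk u$, then $\Delta\setminus u$ is acyclic.
\end{prop}
\begin{proof} Let $X'=X\setminus\{x,u\}$, $\Sigma=\Delta|_{X'}$ and $\Lambda=(\lk x)|_{X'}$. The complex $\Delta\setminus u$ is the union of $\Sigma$ and the cone over $\Lambda$. So it suffices to show that $H^*(\Sigma,\Lambda)=0$.

Let $S=k[X']$. For a $\mathbb Z^{X'}$-graded $S$-module $M$, put
$$C(M)=\bigoplus_{\rho\in\Sigma}M_\rho,$$
where $M_\rho$ is the component of squarefree degree $\rho$. Multiplication by the variables $z\notin\rho$ with $\rho+z\in\Sigma$, with the usual signs, makes $C(M)$ a cochain complex. The functor $C$ is exact. The complex $C(I_\Lambda)$ is the cochain complex of $(\Sigma,\Lambda)$. For a set $\tau$, the complex $C(S(-\tau))$ is zero if $\tau\notin\Sigma$. If $\tau\in\Sigma$, it is a shift of the augmented cochain complex of $\lk_\Sigma\tau$.

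Now take the minimal multigraded free resolution of $I_\Lambda$, and let $S(-\tau)$ be a summand of one of its terms with $\tau\in\Sigma$. Then $\tau\notin\Lambda$, so $\tau\neq\emptyset$ and $\tau+x\notin\Delta$. Moreover, $\Lambda|_\tau$ is not acyclic, by Hochster's formula (see \cite[Corollary II.4.9]{S}). By Lemma \ref{LK} we get $\tau\in\lk u$. Hence $\lk_\Sigma\tau=(\lk\tau)\setminus u$ is acyclic.

So $C$ takes every term of the resolution to an exact complex. It follows that $C(I_\Lambda)$ is exact, as required.
\end{proof}

We come to the main result of this section. For edge ideals it is the theorem of Hoang and Trung \cite{HT} that a triangle-free graph without isolated vertices is Gorenstein if and only if it is in the class $W_2$.

\begin{thm}\label{T3} Let $\Delta$ be a complex which is not a cone. Assume that $I_\Delta$ is generated in degree at most $3$ and that $I_\Delta^2=I_\Delta^{(2)}$. Then the following statements are equivalent:
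\begin{enumerate}
\item $\Delta$ is Gorenstein over every field;
\item $\Delta$ is Gorenstein over some field;
\item $\Delta$ is pure and every ridge lies in at least two facets.
\end{enumerate}
\end{thm}
\begin{proof} (1)$\Longrightarrow$(2)$\Longrightarrow$(3) hold because a Gorenstein complex which is not a cone is a homology sphere.

(3)$\Longrightarrow$(1):\quad Fix a field. We show by induction on $d$ that $\Delta$ is a homology sphere. The case $d=0$ is trivial. Let $d\geq 1$. The degree bound, condition (T) and condition (3) all pass to links. So the link of every nonempty face is a homology sphere.

By (3), the complex $\Delta$ is not a simplex. So it has an exchange pair $(x,u)$ by Lemma \ref{LX}. For every nonempty $\tau\in\lk u$, the complex $(\lk\tau)\setminus u$ is a homology sphere with one vertex deleted, and so it is acyclic. By Proposition \ref{PA}, the complex $\Delta\setminus u$ is acyclic. Therefore
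$$\h_j(\Delta)\cong H_j(\Delta,\Delta\setminus u)\cong\h_{j-1}(\lk u)\quad\text{for all } j.$$
Thus $\Delta$ has the homology of a sphere of dimension $d-1$, which completes the proof.
\end{proof}

\begin{cor}\label{C3} Let $I_\Delta$ be generated in degree at most $3$. If $\Delta$ satisfies {\rm (D)} and {\rm (T)}, in particular if $R/I_\Delta^2$ satisfies $(S_2)$, then $\Delta$ is Gorenstein over every field.
\end{cor}
\begin{proof} Passing to the link of the set of cone points, we may assume that $\Delta$ is not a cone. Now apply Lemmas \ref{LT} and \ref{LP} and Theorem \ref{T3}.
\end{proof}

\begin{rem} The degree bound was used only in Lemma \ref{LX}. So Theorem \ref{T3} and Corollary \ref{C3} hold for any complex in which every link other than a simplex has an exchange pair. We do not know whether (T) alone guarantees such a pair.
\end{rem}

\end{document}
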